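# Final state interactions and the existence of the transverse gauge link

Claude

*Autonomous unpublished manuscript*

## Abstract

The gauge link in transverse momentum-dependent parton distributions is closed by a transverse segment at light-cone infinity. Its derivations assume that the gluon potential tends to a pure gauge there. We drop this assumption and find the scaling limit of the final state interactions in a non-abelian background of arbitrary strength. The limit is the wave operator of a two-dimensional Pauli Hamiltonian. It reduces to a gauge link if the potential along the light ray is, in mean square, slowly varying and flat. For fields of bounded transverse extent this condition is also necessary. Vanishing of the field strength at infinity is not enough, and a limiting potential need not exist. We also obtain the optimal power corrections to the link, and sum the multi-gluon series in closed form for static tails that admit no link.

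## 1. Gauge links and light-cone infinity

A quark struck in deeply inelastic scattering must cross the color field of the target before it is seen as a jet. At leading power this rescattering is summarized by a path-ordered exponential, which makes the parton distribution gauge invariant [1] and permits single-spin asymmetries [2]. In the light-cone gauge the light-like part of the exponential disappears. Belitsky, Ji and Yuan, following Ref. [3], showed that the effect then resides in a transverse link at light-cone infinity [4]. The resulting distribution is

$$
q(x_B,\mathbf p)=\frac12\int\frac{d\xi_-\,d^2\boldsymbol\xi}{(2\pi)^3}\,e^{-ix_B\xi_-+i\mathbf p\cdot\boldsymbol\xi}\,
\langle P|\bar\psi(\xi)\,[\infty;\xi]_C^\dagger\,\gamma_+\,[\infty;0]_C\,\psi(0)|P\rangle ,
\tag{1}
$$

where the contour $C$ follows the light ray to infinity and then turns into the transverse plane.

The derivation takes the high-energy limit diagram by diagram. It assumes that the potential has a limit at light-cone infinity and that this limit is a pure gauge, and in the all-order sum it treats the gauge function as commuting. The link was later rederived for general hard processes [5], from pinched poles [6], in soft-collinear effective theory [7], and from path-ordered background propagators [8]. These treatments also take the field at infinity to be a pure gauge, or set it to zero. To our knowledge, neither the exact condition for the link to exist nor the amplitude in its absence has been determined.

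The question arises because "infinity" is a finite distance. A quark of energy $E$ needs a path of length $E/\mathbf p^2$ to move appreciably in the transverse plane. It therefore probes the field at distances of order $E$, where the eikonal approximation does not apply.

Our results are the following. Let $t$ parametrize the light ray, let $\mathbf A(t)$ be the transverse potential in the light-cone gauge, and let $\mathbf a_L=L^{-1}\int_0^Ldt\,\mathbf A(t)$ be its running mean. For every bounded short-range field, the scaling limits of the outgoing quark wave are wave operators of Hamiltonians

$$
H=(-i\boldsymbol\nabla+\mathbf a)^2+\sigma_3G_{12}[\mathbf a]+V ,
$$

where $\mathbf a$ is the averaged potential and $V\ge0$ is the variance of $\boldsymbol\sigma\cdot\mathbf A$. The wave operator is a gauge link if, at each transverse point,

$$
\frac1L\int_0^Ldt\ \mathrm{tr}\,(\mathbf A-\mathbf a_L)^2\to0,
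\qquad G_{12}[\mathbf a_L]\to0
\qquad(L\to\infty).
\tag{2}
$$

For fields confined to a tube around the ray, it is a gauge link **only if** (2) holds. This equivalence is our main result.

Condition (2) differs from the usual assumption in both directions. Take a compactly supported function $\theta(\mathbf x)$ and large $t$.

- For $\mathbf A=\sin(\ln t)\boldsymbol\nabla\theta$, every component of the field strength vanishes at infinity. Yet (2) fails, and no link of any length reproduces the amplitude.
- For $\mathbf A=\sin(\ln\ln t)\boldsymbol\nabla\theta$, the link in (1) does not converge. Yet (2) holds, and the amplitude is given by a link of length of order $E$.

Several ingredients have a long history. Transverse Schrödinger dynamics of fast partons goes back to Refs. [9], and its first terms in $1/E$ are the sub-eikonal corrections [10]. Our reduction of the Dirac equation adapts the corrector method of diffractive optics [11]. The term $V$ is a non-abelian ponderomotive potential [12]. The necessity of (2) is an inverse problem, related to the recovery of smooth time-dependent Yang–Mills potentials from boundary data [13]. Our limiting coefficients are only measurable in time, so we give a direct proof.

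Throughout, the gluon field is a smooth external field. We thus treat the gluon attachments to the struck quark that were summed in Ref. [4]. Loop corrections, soft factors and rapidity renormalization are not addressed.

Section 2 fixes the notation. Section 3 derives the scaling limit, the criterion (2) and the power corrections. Section 4 treats flux tubes, for which the link fails. Section 5 covers the Drell–Yan process. Standard estimates are collected in the appendix.

## 2. Definitions

We work in the target rest frame, with the photon along the third axis. The coordinates are $t=\xi^0$, $u=\xi^0-\xi^3$ and $\mathbf x=(\xi^1,\xi^2)$. A line of fixed $u$ and $\mathbf x$ is a light ray, and $A_t$ is the component called $A_+$ in Ref. [4]. The coupling is absorbed into the hermitian $N\times N$ potential:

$$
D_\mu=\partial_\mu+iA_\mu,\qquad \pi_\mu=-iD_\mu,\qquad G_{\mu\nu}=-i[D_\mu,D_\nu].
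$$

A field is called *admissible* if there is a gauge in which, for some $\rho>1$ and all derivatives $\partial^n$ in $t,u,\mathbf x$,

$$
A_t=0,\qquad |\partial^nA_\mu|\le C_n\langle\mathbf x\rangle^{-\rho},
\qquad \langle\mathbf x\rangle=(1+\mathbf x^2)^{1/2}.
\tag{3}
$$

The constants may be arbitrarily large. We assume neither a limit as $t\to\infty$ nor a boundary condition there.

Other gauges are reached by transformations that tend to unity as $|\mathbf x|\to\infty$, uniformly in $t$ and $u$. The outgoing solutions defined below transform covariantly under them. Passing to a gauge with $A_t\ne0$ just attaches the light-like link, so it suffices to work with (3).

Write the quark wave function as $e^{-iEu}\Psi$, and set $\epsilon=1/(2E)$ and $\Lambda_\pm=(1\pm\alpha_3)/2$. The Dirac equation is exactly

$$
\mathcal L\Psi\equiv\left[i\partial_t+\Lambda_-(\epsilon^{-1}-2\pi_u)-M\right]\Psi=0,
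\qquad M=\boldsymbol\alpha\cdot\boldsymbol\pi+\beta m .
\tag{4}
$$

Its propagator $U(t,t')$ is unitary in $L^2(du\,d^2\mathbf x)$, whose norm we denote by $\|\cdot\|$. The operator $M$ exchanges the ranges of $\Lambda_+$ and $\Lambda_-$. The range of $\Lambda_+$ consists of two-component spinors with helicity $\sigma_3$, and on it

$$
M^2=(\boldsymbol\sigma\cdot\boldsymbol\pi)^2+m^2,\qquad
(\boldsymbol\sigma\cdot\boldsymbol\pi)^2=\boldsymbol\pi^2+\sigma_3G_{12}.
\tag{5}
$$

We write $M_0$ for $M$ at zero field, and $H_0=\mathbf p^2+m^2$.

A *packet* is a function $f=\Lambda_+f$ whose Fourier transform $\hat f(\ell,\mathbf p)$ is smooth and compactly supported away from $\mathbf p=0$. Here $p_z=E+\ell$ is the longitudinal momentum. Packets are dense in the range of $\Lambda_+$. Each defines a free positive-energy solution

$$
\hat\Psi^0(t)=n_0\,e^{-i\omega t}\Big(1+\frac{M_0}{\omega+2p_z}\Big)\hat f,
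\qquad \omega=\sqrt{p_z^2+\mathbf p^2+m^2}-p_z ,
\tag{6}
$$

where $n_0=1+O(\epsilon^2)$ is chosen so that $\|\Psi^0\|=\|f\|$.

The *outgoing solution* $\Psi$ is the solution of (4) with $\|\Psi(t)-\Psi^0(t)\|\to0$ as $t\to\infty$. It exists for every $E$ (see the appendix) and defines an isometry $\Omega_Ef=\Psi(0)$. The limit $t\to\infty$ is taken before $E\to\infty$, as it is in the Feynman rules. The Born series of $\Psi$ is the series of gluon attachments with advanced propagators. These differ from Feynman propagators only at the negative-energy pole, which the eikonal treatment discards.

Let $\psi$ be the target quark field multiplied by the envelope of the photon, with $\int dt\,\|\psi(t)\|<\infty$. Put $E=q^3$, so that $q^0-q^3\to-x_BM_N$, where $M_N$ is the target mass. The amplitude for producing the jet $f$ is then

$$
\mathcal A_\mu=\int dt\,e^{i(q^3-q^0)t}\,\langle\Psi(t),\gamma^0\gamma_\mu\psi(t)\rangle .
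\tag{7}
$$

If $\Psi(t)\to\Omega f$ for each fixed $t$, the amplitude tends to $\langle\Omega f,S\rangle$, with

$$
S=\Lambda_+\int dt\,e^{ix_BM_Nt}\gamma^0\gamma_\mu\psi(t).
$$

Squaring the limiting amplitude gives the jet spectrum

$$
\frac{d\mathcal N}{d^2\mathbf p}=\frac1{(2\pi)^2}\int du\,\Big|\int d^2\mathbf x\,e^{-i\mathbf p\cdot\mathbf x}\,(\Omega^\dagger S)(u,\mathbf x)\Big|^2 .
\tag{8}
$$

When $\Omega$ is multiplication by the transverse link, this is the correlator (1) in the given background. Everything therefore depends on the limit of $\Omega_E$.

## 3. Parton distributions

### 3.1 Elimination of the small component

Let $\Phi(t)$ be a smooth trial function with residual $r=\mathcal L\Phi$. Put $r_\pm=\Lambda_\pm r$ and $B=i\partial_t-2\pi_u$. On the range of $\Lambda_-$ one has $\mathcal L=\epsilon^{-1}+B-M$. Hence the corrected function $\Phi'=\Phi-\epsilon r_-+\epsilon^2Br_-$ satisfies

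$$
\mathcal L\Phi'=r_++\epsilon Mr_-+\epsilon^2(B^2-MB)\,r_- .
\tag{9}
$$

It is compared with an exact solution by Duhamel's formula,

$$
\Psi(t_1)-\Phi'(t_1)=U(t_1,t_2)\big[\Psi(t_2)-\Phi'(t_2)\big]-i\int_{t_1}^{t_2}dt\,U(t_1,t)\,\mathcal L\Phi'(t).
\tag{10}
$$

We use these identities twice. Constants may depend on the packet and on the $C_n$, but not on $\epsilon$.

First take $\Phi=\Psi^0$. Then

$$
r_+=-\boldsymbol\alpha\cdot\mathbf A\,\Psi^0_-,\qquad
r_-=-\boldsymbol\alpha\cdot\mathbf A\,\Psi^0_+-2A_u\Psi^0_- .
$$

By (3) and (A.2), $r_-$ and its derivatives have norm $O(\langle\epsilon t\rangle^{-\rho})$. Since $\Psi^0_-=\epsilon M_0\Psi^0_+$ up to terms of order $\epsilon^2$, Eq. (9) becomes

$$
\mathcal L\Phi'=-\epsilon(M^2-M_0^2)\Psi^0_++O\big(\epsilon^2\langle\epsilon t\rangle^{-\rho}\big).
$$

The remainder integrates to $O(\epsilon)$ because $\rho>1$. Sending $t_2\to\infty$ in (10), we obtain, uniformly in $t_1\ge0$,

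$$
\Psi(t_1)-\Psi^0(t_1)=i\epsilon\int_{t_1}^\infty dt\,U(t_1,t)\,(M^2-M_0^2)\Psi^0_+(t)+O(\epsilon).
\tag{11}
$$

Take $t_1=T/\epsilon$ and use $\omega=\epsilon H_0+O(\epsilon^2)$. This gives

$$
\|\Psi(T/\epsilon)-e^{-iTH_0}f\|\le CT^{1-\rho}+C_T\,\epsilon .
\tag{12}
$$

Next introduce the slow time $\tau=\epsilon t$. Let $\chi_\epsilon=\Lambda_+\chi_\epsilon$ solve

$$
i\partial_\tau\chi_\epsilon=M^2(\tau/\epsilon)\chi_\epsilon,\qquad \chi_\epsilon(T)=e^{-iTH_0}f,\qquad -1\le\tau\le T .
$$

Its Sobolev norms are bounded uniformly in $\epsilon$ by (A.1). For $\Phi(t)=\chi_\epsilon(\epsilon t)$ we have $r_+=\epsilon M^2\Phi$ and $r_-=-M\Phi$, so the first two terms of (9) cancel. The third is $O(\epsilon^2)$ and is integrated over an interval of length $O(1/\epsilon)$. Combining (10) and (12),

$$
\|\Psi(t)-\chi_\epsilon(\epsilon t)\|\le CT^{1-\rho}+C_T\,\epsilon,
\qquad -1\le\epsilon t\le T .
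\tag{13}
$$

### 3.2 Scaling limit

The coefficients of $M^2(\tau/\epsilon)$ may oscillate rapidly in $\tau$. Their integrals over $\tau$, however, are uniformly Lipschitz in $\tau$, with bounded derivatives of all orders in $u$ and $\mathbf x$. By the Arzelà–Ascoli theorem, every sequence $\epsilon\to0$ has a subsequence along which

$$
\begin{aligned}
\int_0^\tau d\tau'\,\mathbf A(\tau'/\epsilon)&\to\int_0^\tau d\tau'\,\mathbf a(\tau'),\\
\int_0^\tau d\tau'\,\big(\boldsymbol\sigma\cdot\mathbf A(\tau'/\epsilon)\big)^2&\to\int_0^\tau d\tau'\,\big[(\boldsymbol\sigma\cdot\mathbf a)^2+V\big](\tau').
\end{aligned}
\tag{14}
$$

The convergence is locally uniform, together with all derivatives in $u$ and $\mathbf x$.

We call $(\mathbf a,V)$ a *profile* of the field. It is measurable in $\tau$, and its derivatives in $u$ and $\mathbf x$ obey bounds of the form (3). The matrix $V$ is the weak limit of $(\boldsymbol\sigma\cdot(\mathbf A-\mathbf a))^2$, so $V\ge0$. The weak limit of $M^2$ is

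$$
H(\tau)=\big(\boldsymbol\sigma\cdot(-i\boldsymbol\nabla+\mathbf a)\big)^2+V+m^2 .
\tag{15}
$$

Let $\mathcal U(\tau,\tau')$ be its propagator, in which $u$ is only a parameter. Its wave operator is

$$
\Omega f=\lim_{T\to\infty}\mathcal U(0,T)\,e^{-iTH_0}f .
\tag{16}
$$

**Result A.** *For any admissible field, along any sequence that defines a profile, $\|\Psi(t)-\Omega f\|\to0$ for every fixed $t$. In particular, $\Omega_E\to\Omega$ strongly.*

To prove this, let $\chi(\tau)=\mathcal U(\tau,T)e^{-iTH_0}f$ and define

$$
K(\tau)=\int_\tau^Td\tau'\,\big[M^2(\tau'/\epsilon)-H(\tau')\big].
$$

This is a first-order differential operator. Its coefficients and their derivatives are bounded and tend to zero locally uniformly. Direct differentiation gives

$$
(i\partial_\tau-M^2)(1+iK)\chi=i(KH-M^2K)\chi .
\tag{17}
$$

By (A.1) and dominated convergence, the norm of the right-hand side tends to zero in $L^1[0,T]$. Moreover $K(T)=0$ and $K(0)\chi(0)\to0$. Unitarity then gives $\chi_\epsilon(0)\to\chi(0)$.

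For fixed $t$ we also have $\chi_\epsilon(\epsilon t)-\chi_\epsilon(0)\to0$. Equations (13) and (A.3) now yield

$$
\limsup_{\epsilon\to0}\|\Psi(t)-\Omega f\|\le CT^{1-\rho}.
$$

Since $T$ is arbitrary, the result follows. It extends from packets to all $f$ because the maps are isometries.

The same comparison, applied to arbitrary smooth data at slow time $\tau$, shows that $U(0,\tau/\epsilon)\to\mathcal U(0,\tau)$ strongly on the range of $\Lambda_+$. The mass cancels in (16), and we drop it from $H$ and $H_0$ from now on.

### 3.3 Transverse gauge link

Condition (2) is invariant under the residual, $t$-independent gauge transformations. Since $\partial_tA_j=G_{tj}$, its first part can be written as

$$
\frac1{L^2}\int_0^Ldt\int_0^Ldt'\sum_j\mathrm{tr}\Big(\int_{t'}^tds\,G_{tj}(s)\Big)^2\to0 .
$$

It also has a simple meaning in terms of profiles. Put $L=T/\epsilon$ and let $\bar{\mathbf a}$ be the mean of $\mathbf a(\tau)$ over $[0,T]$. By (14), the two expressions in (2) tend to

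$$
\frac1T\int_0^Td\tau\,\Big[\mathrm{tr}\,(\mathbf a-\bar{\mathbf a})^2+\tfrac12\mathrm{Tr}\,V\Big]
\qquad\text{and}\qquad G_{12}[\bar{\mathbf a}],
\tag{18}
$$

where Tr includes helicity. Every sequence $L\to\infty$ has a subsequence that defines a profile. Therefore **(2) holds for all $u$ and $\mathbf x$ exactly when every profile is independent of $\tau$, is flat, and has $V=0$.**

Define the link along a ray of fixed transverse direction by

$$
W_L(u,\mathbf x)=P\exp\Big(-i\int_{\boldsymbol\infty}^{\mathbf x}d\mathbf y\cdot\mathbf a_L(u,\mathbf y)\Big).
\tag{19}
$$

**Result B.** *(i) If an admissible field satisfies (2) for all $u$ and $\mathbf x$, then $\Omega_E-W_{cE}\to0$ strongly for every constant $c>0$.*

*(ii) Conversely, let an admissible field have $\mathbf A=0$ for $|\mathbf x|>R$. Suppose that $\Omega_E-\widetilde W_E\to0$ strongly for some unitary matrices $\widetilde W_E(u,\mathbf x)$ acting on color and helicity. Then (2) holds for all $u$ and $\mathbf x$.*

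For part (i), pass to a subsequence with a profile. Its potential $\mathbf a$ is static and flat, and arcs at large radius contribute $O(|\mathbf x|^{1-\rho})$ to a link. The link $W$ from transverse infinity is therefore independent of the path, and

$$
(\boldsymbol\nabla+i\mathbf a)W=0,\qquad W\to1\quad(|\mathbf x|\to\infty).
$$

Hence $H=WH_0W^\dagger$. A free packet leaves every bounded region, so, as in the gauge covariance of wave operators [14],

$$
\Omega=\lim_{T\to\infty}We^{iTH_0}W^\dagger e^{-iTH_0}=W .
$$

Along the same subsequence $\mathbf a_{cE}\to\mathbf a$, and so $W_{cE}\to W$. Every sequence contains such a subsequence, which proves (i).

Under (2), the transverse link at position $t$ approaches $W_L$ for all $t\in[0,L]$ except a vanishing fraction. Thus (1) holds with light-like legs of length of order $E$. If $\mathbf A(t)$ converges, the legs can be extended to infinity. This gives the formula of Ref. [4] for non-commuting fields of any strength, without an expansion in the coupling.

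### 3.4 Necessity of the condition

We now prove part (ii). Take any profile, defined by a sequence $\epsilon_n$. For $\lambda>0$, the sequence $\lambda\epsilon_n$ has the same profile with $\tau$ replaced by $\tau/\lambda$. By Result A, the limit of $\Omega_E$ along it is the wave operator $\Omega_\lambda$ of the pair $\lambda H(\tau)$, $\lambda H_0$.

This operator is an isometry and a strong limit of multiplication operators. It is therefore multiplication by a unitary matrix $W_\lambda(u,\mathbf x)$. As $\Omega_\lambda$ depends continuously on $u$, this is true at every $u$, which we now fix. We must show that the profile is static and flat and has $V=0$.

**The matrix $W_\lambda$ is unity outside the disc $|\mathbf x|\le R$.** We use the high-velocity method of Ref. [15]. Apply (A.3) with $T=0$ to $f=e^{iv\mathbf e\cdot\mathbf x}g$, where $\mathbf e$ is a unit vector and $\hat g$ is smooth and compactly supported. With $s=2\lambda v\tau$, the free wave equals, up to a phase,

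$$
e^{iv\mathbf e\cdot\mathbf x}\,(e^{-isH_0/2v}g)(\mathbf x-s\mathbf e).
$$

On the disc its envelope is $O(\langle s\rangle^{-2})$, uniformly for large $v$. Since $H-H_0$ is of first order and supported in the disc, the limit $v\to\infty$ gives

$$
\|(W_\lambda-1)g\|\le C\int_0^\infty ds\,\|g(\mathbf x-s\mathbf e)\|_{L^2(|\mathbf x|\le R)} .
\tag{20}
$$

By continuity this holds for all Schwartz functions $g$. The right-hand side vanishes if $g$ is supported in $\mathbf e\cdot\mathbf x>R$, and these half-planes cover the exterior of the disc.

**No scattered wave leaves the disc.** For $f\in L^2$, let $\chi$ solve $i\partial_\tau\chi=\lambda H\chi$ with $\chi(0)=W_\lambda f$, and let $\chi_0=e^{-i\lambda\tau H_0}f$. We claim that

$$
\chi(\tau,\mathbf x)=\chi_0(\tau,\mathbf x)\qquad\text{for }|\mathbf x|>R,\ \tau\ge0 .
\tag{21}
$$

This is a time-dependent version of Rellich's lemma. The difference $\eta=\chi-\chi_0$ tends to zero in norm as $\tau\to\infty$, and

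$$
(i\partial_\tau-\lambda H_0)\eta=F\equiv\lambda(H-H_0)\chi .
$$

Both $\eta(0)$ and $F$ are supported in the disc, and $F$ is bounded in the Sobolev space of order $-1$. For $\mathrm{Im}\,z>0$ the Laplace transform $\tilde\eta=\int_0^\infty d\tau\,e^{iz\tau}\eta$ satisfies

$$
(z-\lambda H_0)\tilde\eta=J(z)\equiv i\eta(0)+\int_0^\infty d\tau\,e^{iz\tau}F(\tau).
$$

For a unit vector $\mathbf e$ and $k=\sqrt{z/\lambda}$, the function

$$
n(z)=\int d^2\mathbf x\,e^{-ik\mathbf e\cdot\mathbf x}J(z,\mathbf x)
$$

is analytic in the upper half-plane. In momentum space, the decay of $\eta$ reads

$$
i\hat\eta(0,\mathbf p)+\int_0^Td\tau\,e^{i\lambda\mathbf p^2\tau}\hat F(\tau,\mathbf p)\to0\quad\text{in }L^2,\qquad T\to\infty .
$$

Integrate this against $\zeta(\lambda\mathbf p^2)$ times a smooth function of the angle, with $\zeta\in C_c^\infty(0,\infty)$. The momentum derivatives of $\hat F$ are locally bounded, uniformly in $\tau$. Integration by parts in $z=\lambda\mathbf p^2$ therefore makes the $\tau$-integrand $O(\langle\tau\rangle^{-2})$. This bound is uniform under $z\to z+i\delta$ for small $\delta\ge0$. Dominated convergence and continuity in the angle give, for every $\mathbf e$,

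$$
\lim_{\delta\to0^+}\int dz\,\zeta(z)\,n(z+i\delta)=0 .
$$

An analytic function whose distributional boundary value vanishes on an interval is zero [16]. Hence $n\equiv0$.

The kernel of $(z-\lambda H_0)^{-1}$ is proportional to the Hankel function $H_0^{(1)}(k|\mathbf x-\mathbf y|)$. For $|\mathbf x|>R\ge|\mathbf y|$ it expands in the Bessel waves $J_l(k|\mathbf y|)e^{-il\theta_y}$. Each of these is an angular average of $e^{-ik\mathbf e\cdot\mathbf y}$, so each coefficient is an average of $n$. Thus $\tilde\eta$ vanishes outside the disc, which proves (21).

**The profile is flat and $V=0$.** Apply (21) to the columns of $f=e^{-\delta\mathbf x^2}\mathbb 1$, where $\mathbb 1$ is the $2N\times2N$ unit matrix. The difference $\eta$ solves

$$
(i\partial_\tau-\lambda H)\eta=\lambda(H-H_0)\chi_0,\qquad \eta(0)=(W_\lambda-1)f .
$$

The source and the initial value converge in $L^2$ as $\delta\to0$, on bounded time intervals. In the limit we obtain a matrix solution $\chi_\lambda$ that starts from $W_\lambda$ and equals $\mathbb 1$ outside the disc at all times. No current leaves the disc, so

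$$
\int_{|\mathbf x|\le R}d^2\mathbf x\ \mathrm{Tr}\,\chi_\lambda^\dagger\chi_\lambda=2N\pi R^2 .
$$

Let $\chi_\infty$ be a weak limit as $\lambda\to\infty$. Dividing the equation of motion by $\lambda$ shows that $H(\tau)\chi_\infty(\tau)=0$ for almost every $\tau$. By elliptic regularity $\chi_\infty$ is smooth in $\mathbf x$. It equals $\mathbb 1$ outside the disc, and its squared norm on the disc is at most $2N\pi R^2$.

Multiply $H\chi_\infty=0$ by $\chi_\infty^\dagger$ and integrate by parts. Since $V\ge0$, we get $\boldsymbol\sigma\cdot\boldsymbol\pi\,\chi_\infty=0$ and $V\chi_\infty=0$, where now $\boldsymbol\pi=-i\boldsymbol\nabla+\mathbf a$. The two helicity-diagonal blocks $w_\pm$ of $\chi_\infty$ thus obey

$$
(\pi_1\pm i\pi_2)\,w_\pm=0 .
\tag{22}
$$

These equations imply $(\partial_1+i\partial_2)(w_-^\dagger w_+)=0$. The product is holomorphic and equals unity at infinity, so

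$$
w_-^\dagger w_+=1 .
\tag{23}
$$

Consequently

$$
\mathrm{tr}\,(w_+^\dagger w_++w_-^\dagger w_-)=2N+\mathrm{tr}\,(w_+-w_-)^\dagger(w_+-w_-).
\tag{24}
$$

The bound on the norm now forces $w_+=w_-$, and forces the off-diagonal blocks to vanish. By (22) and (23), $w_+$ is unitary and covariantly constant. Hence $G_{12}[\mathbf a(\tau)]=0$. Since $\chi_\infty$ is invertible, also $V(\tau)=0$.

**The profile is static.** We now have $H=-\mathbf D^2$ with $\mathbf D=\boldsymbol\nabla+i\mathbf a(\tau)$. Take $f=f_0\,\mathsf v$, where $\mathsf v$ is a constant unit vector and $f_0\ge0$ is a non-zero smooth function with compact support outside the disc. Then $W_\lambda f=f$ for all $\lambda$.

With these $\lambda$-independent initial data, both sides of (21) are analytic for $\mathrm{Im}\,\lambda<0$ and continuous up to the real axis (see the appendix). They agree for $\lambda>0$, so by Schwarz reflection they agree at $\lambda=-i$. The solution of the heat equation

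$$
\partial_\tau\chi=\mathbf D^2\chi,\qquad\chi(0)=f,
$$

therefore equals $h\,\mathsf v$ outside the disc, where $h=e^{\tau\nabla^2}f_0$ is strictly positive for $\tau>0$.

Kato's inequality $\partial_\tau|\chi|\le\nabla^2|\chi|$ [17] gives, for $\tau>\tau'>0$,

$$
|\chi(\tau)|\le e^{(\tau-\tau')\nabla^2}|\chi(\tau')|\le e^{(\tau-\tau')\nabla^2}h(\tau')=h(\tau).
\tag{25}
$$

Outside the disc these are equalities. The heat kernel is strictly positive, so $|\chi(\tau')|=h(\tau')$ everywhere. The unit vector $Z=\chi/h$ satisfies

$$
\partial_\tau Z=\mathbf D^2Z+2\,\boldsymbol\nabla\ln h\cdot\mathbf DZ .
$$

Multiplying by $Z^\dagger$ and taking the real part gives $|\mathbf DZ|^2=0$. The equation then gives $\partial_\tau Z=0$.

As $\mathsf v$ runs over a basis, these vectors form a $\tau$-independent matrix $Z$. It is covariantly constant and equals unity outside the disc, so it is unitary. Hence $\mathbf a(\tau)=i(\boldsymbol\nabla Z)Z^\dagger$ for almost every $\tau$.

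Every profile is thus static and flat with $V=0$. By (18), this completes the proof of Result B.

### 3.5 Power corrections

When $\mathbf A$ has a flat limit, the link is the transformation to the advanced gauge, in which $\mathbf A\to0$ as $t\to\infty$. Suppose that the field is admissible in that gauge and that

$$
|\mathbf A|+|\boldsymbol\nabla\mathbf A|\le C(1+t)^{-\kappa}\langle\mathbf x\rangle^{-\rho}\qquad(t\ge0).
$$

This corresponds to a tail $G_{tj}\sim t^{-1-\kappa}$. By (11) and (A.2), the error is at most $C\epsilon+C\epsilon\int_0^\infty dt\,(1+t)^{-\kappa}\langle\epsilon t\rangle^{-\rho}$. Therefore

$$
\|\Omega_Ef-f\|\le C\times
\begin{cases}
\epsilon,&\kappa>1,\\
\epsilon\ln(1/\epsilon),&\kappa=1,\\
\epsilon^\kappa,&0<\kappa<1 .
\end{cases}
\tag{26}
$$

All three rates are attained. The first is already the size of the small component in (6). For the other two, take $A_u=0$ and $\mathbf A=(1+t)^{-\kappa}\,\mathbf b(\mathbf x)$ for $t\ge0$. Then

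$$
M^2-M_0^2=(1+t)^{-\kappa}Y+O\big((1+t)^{-2\kappa}\big),\qquad
Y=\mathbf p\cdot\mathbf b+\mathbf b\cdot\mathbf p+\sigma_3(\partial_1b_2-\partial_2b_1).
$$

For $\kappa<1$, substitute $t=\tau/\epsilon$ in (11). The profile is zero, so the propagator tends to the free one. Dominated convergence gives

$$
\epsilon^{-\kappa}(\Omega_Ef-f)\to i\int_0^\infty d\tau\,\tau^{-\kappa}\,e^{i\tau H_0}\,Y\,e^{-i\tau H_0}f .
\tag{27}
$$

For $\mathbf k^2\ne\mathbf p^2$, the momentum kernel of this operator is

$$
i\,\Gamma(1-\kappa)\,[-i(\mathbf k^2-\mathbf p^2)]^{\kappa-1}\,Y(\mathbf k,\mathbf p),
$$

which vanishes identically only if $\mathbf b=0$.

For $\kappa=1$, Eqs. (9) and (10) with a constant trial function give $\|U(0,t)Yf-Yf\|\le C\epsilon(1+t)$. Splitting (11) at $t=1/\epsilon$ then yields

$$
\Omega_Ef-f=i\epsilon\ln(1/\epsilon)\,Yf+O(\epsilon).
$$

Since $\epsilon\simeq x_BM_N/Q^2$, a slowly decaying tail produces a correction of order $Q^{-2\kappa}$. In general this is not an integer power of $1/Q$.

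## 4. Parton distribution in a flux tube

Suppose now that the time averages of $\mathbf A$ and $(\boldsymbol\sigma\cdot\mathbf A)^2$ over $[0,L]$ converge as $L\to\infty$. Convergent and periodic tails are examples. There is then a single profile, and it is static. The whole family $\Omega_E$ converges to $\Omega=\lim e^{iTH}e^{-iTH_0}$, and $H\Omega=\Omega H_0$. We work at fixed $u$.

### 4.1 Other contours

One might hope to retain the form (1) by joining the quark fields with a different contour, or with a spin-dependent average over contours. Such a formula would read

$$
\frac{d\mathcal N}{d^2\mathbf p}=\frac1{(2\pi)^2}\int d^2\mathbf x\,d^2\mathbf y\,e^{i\mathbf p\cdot(\mathbf x-\mathbf y)}\,S^\dagger(\mathbf x)\,\mathcal K(\mathbf x,\mathbf y)\,S(\mathbf y).
\tag{28}
$$

**Result C.** *For a static profile, (28) holds for all smooth compactly supported $S$, with a bounded continuous matrix $\mathcal K$ independent of $\mathbf p$ and $S$, if and only if $G_{12}[\mathbf a]=0$ and $V=0$.*

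If these conditions hold, take $\mathcal K=W(\mathbf x)W^\dagger(\mathbf y)$. Conversely, integrate (28) against $e^{-s\mathbf p^2}$. Since $S$ is arbitrary,

$$
\big(e^{-sH}\Omega\Omega^\dagger\big)(\mathbf x,\mathbf y)=\mathcal K(\mathbf x,\mathbf y)\,\frac{e^{-(\mathbf x-\mathbf y)^2/4s}}{4\pi s}.
\tag{29}
$$

As $s\to0$, this shows that the projector $\Pi=\Omega\Omega^\dagger$ is multiplication by $\mathcal K(\mathbf x,\mathbf x)$. By continuity, $1-\Pi$ has constant rank $d$.

The state $e^{-iTH}\Omega f$ lies in the range of $\Pi$ and approaches $e^{-iTH_0}f$. Hence $\|(1-\Pi)e^{-iTH_0}f\|\to0$. Take $f=f_0\mathsf v$ with scalar $f_0$, and sum the squared norms over an orthonormal basis of vectors $\mathsf v$. The sum equals $d\,\|f_0\|^2$, so $d=0$.

By (29), the heat kernel of $H$ on the diagonal is then exactly $1/(4\pi s)$. Its standard expansion [18] is

$$
e^{-sH}(\mathbf x,\mathbf x)=\frac1{4\pi s}\Big[1-s\,(\sigma_3G_{12}+V)+O(s^2)\Big].
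$$

Thus $\sigma_3G_{12}+V=0$. Taking the trace and using $V\ge0$ gives $V=0$, and then $G_{12}=0$.

### 4.2 Sum of the multi-gluon exchanges

Let $V=0$ and let $\mathbf a$ be supported in a disc. We compute the wave function $\phi_{\mathbf p}=\Omega e^{i\mathbf p\cdot\mathbf x}$ in the forward limit $k=|\mathbf p|\to0$, which corresponds to the jet frame of Ref. [4]. Consider the equations

$$
\begin{aligned}
\Phi_\pm&=\frac12\Big(1\pm\frac{\boldsymbol\sigma\cdot\mathbf p}k\Big)e^{i\mathbf p\cdot\mathbf x}-\mathcal G_\pm\,\boldsymbol\sigma\cdot\mathbf a\,\Phi_\pm,\\
\mathcal G_\pm&=(-i\boldsymbol\sigma\cdot\boldsymbol\nabla\pm k)\,(-\nabla^2-k^2+i0)^{-1}.
\end{aligned}
\tag{30}
$$

Their solutions obey $\boldsymbol\sigma\cdot\boldsymbol\pi\,\Phi_\pm=\pm k\Phi_\pm$. The sum $\Phi_++\Phi_-$ solves $H\phi=k^2\phi$ and consists of the plane wave plus incoming cylindrical waves. It is therefore the stationary scattering state $\phi_{\mathbf p}$ [19].

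As $k\to0$, the kernels of $\mathcal G_\pm$ tend to

$$
\mathcal G_0(\mathbf x)=\frac i{2\pi}\frac{\boldsymbol\sigma\cdot\mathbf x}{\mathbf x^2},
$$

with error $O\big(k(1+|\ln k|\mathbf x||)\big)$ on bounded sets. The operators in (30) therefore converge in norm on continuous functions on the disc. Whenever the inverse exists,

$$
\phi_{\mathbf p}\to\phi_0=(1+\mathcal G_0\,\boldsymbol\sigma\cdot\mathbf a)^{-1}\,\mathbb 1 .
\tag{31}
$$

The operator $\mathcal G_0\,\boldsymbol\sigma\cdot\mathbf a$ is compact. By the analytic Fredholm theorem, the inverse exists for the field $g\,\mathbf a$ at all but a discrete set of couplings $g$.

The expansion of (31) in powers of $\mathbf a$ is, up to hermitian conjugation, the series of transverse gluon attachments in Ref. [4]. Since $\boldsymbol\sigma\cdot\boldsymbol\pi\,\phi_0=0$, its sum is

$$
\phi_0=\mathrm{diag}(w_+,w_-),\qquad w_-=(w_+^\dagger)^{-1},
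$$

where $w_\pm$ solve (22) and tend to unity at infinity. These are the complex gauge frames familiar from Ref. [20]. They are unitary exactly when $\mathbf a$ is flat, and then both equal the transverse link.

For an abelian field the inverse in (31) always exists, by Liouville's theorem, and

$$
w_\pm(\mathbf x)=\exp\Big\{\frac1{2\pi}\int d^2\mathbf y\,\ln|\mathbf x-\mathbf y|\,\big(-i\boldsymbol\nabla\cdot\mathbf a\pm G_{12}\big)(\mathbf y)\Big\}.
\tag{32}
$$

The first term is the phase found in Ref. [4]. The second changes the modulus, oppositely for the two helicities.

This has a direct effect on the spectrum. For a point source averaged over color and helicity, (24) gives the forward yield relative to its eikonal value as

$$
1+\frac1{2N}\,\mathrm{tr}\,(w_+-w_-)^\dagger(w_+-w_-)\ \ge\ 1 .
\tag{33}
$$

For example, take an abelian azimuthal potential $a_\theta(r)$ and a source on the axis. Then $w_\pm=e^{\pm\varphi}$ with $\varphi=-\int_0^\infty dr\,a_\theta(r)$. The forward yield is enhanced by $\cosh2\varphi$, and the forward jet has mean helicity $\tanh2\varphi$. Both effects are of leading power, and a Wilson line gives neither.

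### 4.3 Integration over transverse momentum

The integral of (8) over $\mathbf p$ is $\|\Omega^\dagger S\|^2\le\|S\|^2$. When the link exists, equality holds and one recovers the collinear distribution $\|S\|^2$. Otherwise the inequality can be strict.

To see this, take the $SU(2)$ field $a_\theta(r)\,\mathrm{diag}(1,-1)$ with $a_\theta=n/r$ at large $r$ and integer $n\ge2$. Since $SU(2)$ is simply connected, the tail can be removed by a gauge transformation that is smooth in the whole plane. The field is then admissible.

Each color has $n-1$ normalizable Aharonov–Casher zero modes [21]. They are orthogonal to the range of $\Omega$, because $H\Omega=\Omega H_0$ and $H_0$ has no eigenvalues. A quark produced in such a mode stays in the tube. It is counted by the collinear distribution but is absent from the limiting jet spectrum.

## 5. DY versus DIS

In the Drell–Yan process the annihilating antiquark arrives from $t=-\infty$ and moves in the potential $-A^T$. Time reversal maps this incoming problem to an outgoing problem of the form treated above, in another admissible field. Results A, B and C and the estimate (26) therefore hold with all averages taken over $[-L,0]$.

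The conditions on the past and future tails are independent. If both hold, the two distributions differ only by the direction of the link, as in Refs. [2, 4]. For a field confined to a tube that satisfies (2) on one side only, one process is described by a link and the other is not.

## 6. Conclusion

The final state interactions of the struck quark have scaling limits in every bounded short-range gluon field, and these limits are two-dimensional wave operators. The transverse gauge link is the special case selected by condition (2). For fields of bounded transverse extent, this condition is both necessary and sufficient. When the field strength has a power-law tail, the error of the link is given by the optimal bound (26). When the tail is static and not flat, no change of contour restores the bilocal form of the distribution.

Two restrictions remain within the external-field problem. Coulomb tails, with $\rho\le1$, are excluded. The necessity of (2) has been proved for fields confined to a tube, and by Result C for short-range fields with convergent time averages, but not for all short-range fields.

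## Appendix A. Standard estimates

**Regularity.** Let $H(\tau)\ge0$ equal $-\nabla^2$ plus a symmetric first-order operator in $\mathbf x$. Let its coefficients be measurable in $\tau$ and bounded with all derivatives in $u$ and $\mathbf x$. Consider $i\partial_\tau\chi=\lambda H\chi$ with $\mathrm{Im}\,\lambda\le0$.

For a derivative $\partial^n$ in $u$ and $\mathbf x$, the commutator $[\partial^n,H]$ has order at most $|n|$. The term containing $H\partial^n\chi$ does not increase the norm. Gronwall's inequality therefore gives, for the Sobolev norm of order $s$,

$$
\|\chi(\tau)\|_s\le e^{C_s|\lambda|\tau}\|\chi(0)\|_s .
\tag{A.1}
$$

For real $\lambda$ this holds in both time directions. No time derivative of the coefficients is used.

The same bound holds uniformly when $H$ is cut off in momentum. For smooth data, the cut-off solutions converge in $L^2$, uniformly on bounded sets of $\tau\ge0$ and $\mathrm{Im}\,\lambda\le0$. They are entire in $\lambda$. This constructs the propagator, and shows that it is analytic for $\mathrm{Im}\,\lambda<0$ and continuous up to the real axis.

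**Free decay.** On the support of a packet, $|\boldsymbol\nabla_p\omega|\ge c\epsilon$, and all momentum derivatives of $\omega$ are $O(\epsilon)$. For $|\mathbf x|\le c\epsilon t/2$, repeated integration by parts in $\mathbf p$ gives arbitrarily fast decay in $\epsilon t$. Elsewhere the weight $\langle\mathbf x\rangle^{-\rho}$ is $O(\langle\epsilon t\rangle^{-\rho})$. Using Plancherel's theorem in $u$,

$$
\|\langle\mathbf x\rangle^{-\rho}\,\partial^n\Psi^0_+(t)\|\le C\langle\epsilon t\rangle^{-\rho}.
\tag{A.2}
$$

By (6), the same estimate holds for $\Psi^0_-$ with an extra factor $\epsilon$, and for $\Psi^0_--\epsilon M_0\Psi^0_+$ with an extra factor $\epsilon^2$. It also holds for $e^{-i\tau H_0}f$, with $\tau$ in place of $\epsilon t$.

**Wave operators.** Differentiating $\mathcal U(0,T)e^{-iTH_0}f$ with respect to $T$ (Cook's method [19]) shows that the limit (16) exists and that

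$$
\|\Omega f-\mathcal U(0,T)e^{-iTH_0}f\|\le\int_T^\infty d\tau\,\|(H-H_0)e^{-i\tau H_0}f\|\le C\langle T\rangle^{1-\rho}.
\tag{A.3}
$$

The same argument, applied to $U(0,t)\Psi^0(t)$ at fixed $E$, defines the outgoing Dirac solution.
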